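\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\ANNS}{\mathsf{ANNS}^{\gamma}_{d,n}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Tight round--probe tradeoffs for\\ randomized approximate nearest neighbor search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider randomized approximate nearest neighbor search in $\{0,1\}^d$ in the cell-probe model, with polynomial space and $k$ rounds of parallel probes. Liu, Pan and Yin proved an upper bound of $O(k(\log d)^{1/k})$ and a lower bound of $\Omega(\frac1k(\log d)^{1/k})$ on the total number of probes. We determine this number up to a constant factor for every $k$. It is
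\[
\Theta\left(\left(\frac1k+\frac{k}{\log\log d}\right)(\log d)^{1/k}\right)
\]
for $k\le\frac{\log\log d}{\log\log\log d}$, and further rounds do not help. Both the algorithm and the lower bound are new.

The answer changes if every round must make the same number of probes. We determine it in that case too, as $\Theta\big((\log d)^{1/k}/\log(2\min\{k,\frac1k\log\log d\})\big)$. Our lower bounds do not use round elimination.
\end{abstract}

\section{Introduction}

In approximate nearest neighbor search, a database of $n$ points of $\{0,1\}^d$ is stored in a table. Given a query point, an algorithm reads some cells of the table. It must return a database point whose distance from the query is within a constant factor $\gamma$ of the minimum. Throughout this introduction, algorithms are randomized, tables have $n^{O(1)}$ cells of $d^{O(1)}$ bits, and $(\log n)^{1.01}\le d\le 2^{\sqrt{\log n}}$.

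With dimension reduction~\cite{IM,KOR}, a single probe tests whether the database has a point within roughly a given distance of the query. There are $O(\log d)$ relevant distances, so binary search takes $O(\log\log d)$ probes. Chakrabarti and Regev~\cite{CR} showed that the optimal number of probes is slightly smaller, namely $\Theta(\frac{\log\log d}{\log\log\log d})$. Their algorithm is sequential. Liu, Pan and Yin~\cite{LPY} asked how many probes are needed when they must be made in $k$ parallel rounds. To our knowledge, their bounds are the best available.

\begin{theorem}[Liu, Pan and Yin~\cite{LPY}]\label{thm:LPY}
In $k$ rounds, $O(k(\log d)^{1/k})$ probes suffice. For every constant $c>2$ and large enough $k$, so do $O(k+(\frac1k\log d)^{c/k})$ probes. For $k\le\frac{\log\log d}{2\log\log\log d}$, $\Omega(\frac1k(\log d)^{1/k})$ probes are necessary.
\end{theorem}

Throughout the range of this lower bound, a gap of order $k^2$ remains.

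\paragraph{Our results.}
We close the gap for all $k$. Below, $k^*=\frac{\log\log d}{\log\log\log d}-O(1)$ is an integer defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
For $1\le k\le k^*$, the optimal worst-case total number of probes for approximate nearest neighbor search in $k$ rounds is
\[
\Theta\left(\frac{(\log d)^{1/k}}{\min\{k,\frac1k\log\log d\}}\right).
\]
For $k\ge k^*$ it is $\Theta(k^*)$.
\end{theorem}

This has the following consequences.
\begin{itemize}
\item The first upper bound of Theorem~\ref{thm:LPY} improves by a factor $\min\{k^2,\log\log d\}$.
\item The lower bound of Theorem~\ref{thm:LPY} has the right order exactly when $k=O(\sqrt{\log\log d})$. Beyond that point it improves by a factor $k^2/\log\log d$.
\item The phase transition observed in~\cite{LPY} at $k=\Theta(k^*)$ occurs at $(1-o(1))k^*$. For $k\sim\theta k^*$ with $\theta\in(0,1]$ fixed, the optimal average number of probes per round is $(\log\log d)^{1/\theta-1+o(1)}$.
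\end{itemize}
We prove Theorem~\ref{thm:main} for a wider range of dimensions, with $\log(d/\log n)$ in place of $\log d$. The lower bound needs only $n\ge d^{ck}$ for a constant $c$, and a hypothesis of this form is necessary.

Call the number of probes in a round its \emph{width}. Theorem~\ref{thm:main} restricts only the total, so a width may depend on what has been read. The lower bound proof in~\cite{LPY} treats the widths as numbers fixed in advance. This distinction turns out to matter.

\begin{theorem}\label{thm:fixed}
Let $1\le k\le k^*$. If all $k$ rounds have the same fixed width, the optimal total number of probes is
\[
\Theta\left(\frac{(\log d)^{1/k}}{\log(2\min\{k,\frac1k\log\log d\})}\right).
\]
If the widths are fixed but not necessarily equal, $\Omega((\log d)^{1/k}/\log 2k)$ probes are necessary. Hence this bound is tight for $k\le(\log\log d)^{1-\epsilon}$, for any constant $\epsilon>0$.
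\end{theorem}

So both sides of Theorem~\ref{thm:LPY} improve for fixed widths as well. We leave one case open. For unequal fixed widths and $k=(\log\log d)^{1-o(1)}$, our bounds differ by a factor of at most $O(\log\log\log d)$.

\paragraph{Technique.}
The algorithms use the accurate and coarse sketches of~\cite{CR}, an idea related to the predecessor search of Beame and Fich~\cite{BF}. As in~\cite{LPY}, they shrink an interval of distance scales and then finish with accurate probes. Our basic step chains coarse sketches, so that one probe examines many scales. It stops short of the target only where the number of database points near the query grows quickly with the radius. The total growth is at most a factor $n$, so a randomly shifted schedule of resolutions meets little of it. The first algorithm makes up for setbacks by widening later rounds. The second cannot do so, and instead tries to guess its way past them.

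The lower bounds go through longest prefix match, as in~\cite{CCGL,CR,LPY}. Our hard distribution is a random tree of the kind implicit in round elimination~\cite{Ajtai,MNSW,SV,CR}. Round elimination can afford an error of only about $1/k$ per round. We instead follow the depth that the algorithm has reached in the tree, bound the tail of each increment, and analyze the resulting random walk. Direct arguments have similarly replaced round elimination for pointer chasing~\cite{Yeh,MYZ}, where randomization is also known to save a factor of about $k$~\cite{NW}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Approximate nearest neighbor search.}
Fix a constant $\gamma>1$, and write $\dist$ for Hamming distance. In the problem $\ANNS$, the database is a set $B\subseteq\{0,1\}^d$ of size $n$ and the query is $x\in\{0,1\}^d$. A correct answer is any $y\in B$ with $\dist(x,y)\le\gamma\,\dist(x,B)$.

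\paragraph{The cell-probe model with limited adaptivity.}
A scheme~\cite{Yao,LPY} stores $B$ in $s$ cells of $w$ bits. In round $r=1,\dots,k$, the algorithm chooses a list of addresses from the query, its coins, and the contents read in earlier rounds. It then reads those cells. The length $t_r$ of the list is the width of the round. The scheme makes $T$ probes if $\sum_rt_r\le T$ always. It must be correct with probability at least $2/3$ on every input. It has \emph{fixed widths} if $t_1,\dots,t_k\ge1$ are specified in advance, and \emph{equal widths} if moreover $t_1=\dots=t_k$.

\paragraph{Public coins.}
We let the table depend on the coins. By Newman's argument~\cite{Newman}, a public-coin scheme for $\ANNS$ with error $1/4$ gives a private-coin scheme with error $1/3$, the same rounds and widths, and $O(dn)$ times as many cells (see~\cite{CR,LPY}). Our lower bounds hold with public coins.

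\paragraph{Sketches.}
We use the following standard test.

\begin{lemma}[\cite{KOR}; see also \cite{CR}]\label{lem:sketch}
Fix $\alpha>1$. For $\varrho\ge1$ and $0<\eta<1/2$, there are a threshold $\vartheta$ and a random matrix $Z$ over $\mathrm{GF}(2)$, with $O(\log\frac1\eta)$ rows and $d$ columns, such that the following holds for all $x,y$. The test $\dist(Zx,Zy)\le\vartheta$ accepts with probability at least $1-\eta$ if $\dist(x,y)\le\varrho$, and with probability at most $\eta$ if $\dist(x,y)>\alpha\varrho$.
\end{lemma}

We call $Zx$ the sketch of $x$ for this test.

\paragraph{Notations.}
Logarithms are binary, except for $\ln$. Put
\[
m=\log\frac{d}{\log n},\qquad \Lambda=\log m,\qquad k^*=\left\lfloor\frac{\Lambda}{\log\Lambda}\right\rfloor .
\]
We always assume that $n>d$, so that $\log n\ge m$, and that $m$ exceeds a sufficiently large constant. In the setting of the introduction, $m=\Theta(\log d)$ and $n\ge d^{\log d}$. For $1\le k\le k^*$ put
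\[
g=\Lambda/k,\qquad h=\min\{k,g\},\qquad F(k)=m^{1/k}/h.
\]
Since $g\ge\log\Lambda$, we have
\begin{equation}\label{eq:basic}
m^{1/k}=2^g\ge\Lambda\ge kh\qquad\text{and}\qquad \log k\le h.
\end{equation}
The function $F(k)=\max\{m^{1/k}/k,\,2^g/g\}$ is decreasing. Also $F(k^*)=\Theta(k^*)$, because $\Lambda/k^*=\log\Lambda+o(1)$. Implicit constants never depend on $k$.

\section{Searching in $k$ rounds}\label{sec:upper}

This section gives two schemes, each with $n^{O(1)}$ cells of $O(d)$ bits. The first makes $O(m^{1/k}/h)$ probes. The second has equal widths and makes $O(m^{1/k}/\log 2h)$ probes.

\paragraph{Common setup.}
Let $r_0\ge1$ be the least radius for which a Hamming ball has more than $n$ points. Then $(\mathrm ed/r_0)^{r_0}>n$, which gives $\log(d/r_0)=O(m)$. At most $n^2$ queries satisfy $\dist(x,B)<r_0$. We hash them randomly into $n^5$ cells and store each with its nearest neighbor. One extra probe in the first round answers these queries with probability $1-o(1)$. From now on, fix $x$ and $B$ with $\dist(x,B)\ge r_0$.

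Let $\alpha=\sqrt\gamma$. For an integer $v$, called a \emph{scale}, let $B_v=\{y\in B:\dist(x,y)\le r_0\alpha^v\}$. Then $B_v=\emptyset$ for $v<0$, and $B_v=B$ for $v\ge\bar m:=\lceil\log_\alpha(d/r_0)\rceil=O(m)$.

For $0\le v<\bar m$, draw an \emph{accurate test} from Lemma~\ref{lem:sketch} with $\varrho=r_0\alpha^v$ and $\eta=n^{-3}$. Let $C_v$ be the set of database points it accepts. For other $v$ let $C_v=B_v$. With probability $1-o(1)$,
\[
B_v\subseteq C_v\subseteq B_{v+1}\quad\text{for all }v.
\]
Fix accurate tests with this property. The sets $C_v$ are then nested. Let $\ell\in[0,\bar m]$ be the least scale with $C_\ell\ne\emptyset$. Every point of $C_\ell$ is a correct answer, since $B_{\ell-1}=\emptyset$ and $C_\ell\subseteq B_{\ell+1}$.

For each $v$ and each value of the accurate sketch, one cell stores a point of $C_v$ or reports that there is none. Thus one \emph{accurate probe} decides whether $\ell\le v$. If $\ell$ is known to lie in an interval of $t^{k_0}$ scales, then $t$-ary search finds a point of $C_\ell$ in $k_0$ rounds of $t$ accurate probes. We call this the \emph{completion}.

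\subsection{Examining many scales with one probe}

Let $S$ be an integer with $8\le S=O(\Lambda)$, and let $\lambda=n^{16/S}$. Since $\log n\ge m$, the number $\lambda$ exceeds any fixed power of $m$. For $v\ge\ell$ let $f(v)=\log_\lambda|C_v|\in[0,S/16]$. We measure the growth of $f$ at distance about $2^a$ from $\ell$ by
\[
M_a=8\left(f(\ell+2^{a+1})-f(\ell+2^{a-1})\right),\qquad a=1,2,\dots
\]
Each increment of $f$ is counted at most twice, so
\begin{equation}\label{eq:mass}
\sum_aM_a\le S.
\end{equation}
Write $M(D)=M_{\lfloor\log D\rfloor}$ for $D\ge2$, and $M(0)=M(1)=0$.

A \emph{grid} is a sequence of at most $m^2$ integers $v_0>v_1>\dots>v_N$ whose gaps $v_j-v_{j+1}$ are at least $2$ and nondecreasing in $j$.

\begin{lemma}[sweep lemma]\label{lem:sweep}
Given a grid with $v_N<\ell\le v_0$, one round of $\lceil(N+1)/S\rceil$ probes finds, with probability at least $1-1/m$, a grid point $u\ge\ell$ such that $[\ell,u]$ contains at most $\max\{8,M(u-\ell)\}\le S$ grid points.
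\end{lemma}

\begin{proof}
For each round and each $0\le v<\bar m$, draw an independent \emph{coarse test} with $\varrho=r_0\alpha^{v+1}$ and $\eta=\lambda^{-4}$. For $v<0$ the coarse test rejects everything, and for $v\ge\bar m$ it accepts everything. In all cases, the coarse test at $v$ accepts a point of $C_v$ with probability at least $1-\eta$. It accepts a database point outside $C_{v+2}$ with probability at most $\eta$.

\emph{Table construction.} Split the indices $0,\dots,N$ into $\lceil(N+1)/S\rceil$ blocks of at most $S$ consecutive indices. For $j$ in the block that starts at $j_0$, let $F_j$ be the set of points of $C_{v_{j_0}}$ that pass the coarse tests at $v_{j_0+1},\dots,v_j$.

Each block is handled by one cell. Its address consists of the round number, the scales of the block (clipped to $[-1,\bar m]$), the accurate sketch at $v_{j_0}$, and the coarse sketches at the other scales. This is $O(S\log m+\log n+S\log\lambda)=O(\log n)$ bits. Together with $B$, the address determines the sets $F_j$ of the block. The cell stores the position in the block that maximizes $|F_j|\lambda^j$, and the corresponding $|F_j|$. This takes $O(\log n)=O(d)$ bits.

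\emph{Cell-probing algorithm.} Probe all blocks, find an index $\hat\jmath$ that maximizes $|F_j|\lambda^j$ overall, and return $u=v_i$ with $i=\max\{0,\hat\jmath-1\}$.

\emph{Analysis.} Let $\Phi=\max_j|C_{v_j}|\lambda^j>0$, and set $v_{-1}=v_0$. By Markov's inequality, $|F_j|\ge|C_{v_j}|/2$ except with probability $2S\eta$. For $2\le e\le j-j_0$, a point of $C_{v_{j-e}}\setminus C_{v_{j-e+1}}$ passes the tests at $v_{j-e+2},\dots,v_j$ with probability at most $\eta^{e-1}$. Therefore
\[
\E\left[|F_j\setminus C_{v_{j-1}}|\,\lambda^j\right]\le\Phi\sum_{e\ge2}\lambda^e\eta^{e-1}\le2\Phi\lambda^{-2}.
\]
So, except with probability $(N+1)(2S\eta+8\lambda^{-2})\le1/m$, every $j$ satisfies both $|F_j|\ge|C_{v_j}|/2$ and $|F_j\setminus C_{v_{j-1}}|\lambda^j\le\Phi/4$. In that case $|F_{\hat\jmath}|\lambda^{\hat\jmath}\ge\Phi/2$, and hence $|C_{v_i}|\lambda^i\ge\Phi/(4\lambda)\ge\Phi/\lambda^2$. Thus $u\ge\ell$, and
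\begin{equation}\label{eq:argmax}
j-i\le2+f(v_i)-f(v_j)\quad\text{whenever }v_j\ge\ell.
\end{equation}

Let $D=u-\ell$, and let $Y$ be the number of grid points in $[\ell,u]$. If $D<2$ then $Y=1$. Otherwise let $a=\lfloor\log D\rfloor$ and $j=i+\lfloor(Y-1)/2\rfloor$. The gaps are nondecreasing, so $v_j\ge\ell+D/2\ge\ell+2^{a-1}$. Now \eqref{eq:argmax} gives $j-i\le2+M_a/8$. Hence $Y\le6+M_a/4\le\max\{8,M_a\}$.
\end{proof}

Each algorithm makes $O(k)$ sweeps. We analyze an idealized run, in which the output of a failed sweep is replaced by the lowest grid point that is at least $\ell$. In this run the conclusion of Lemma~\ref{lem:sweep} always holds. The real run agrees with it with probability $1-o(1)$.

\subsection{An optimal $k$-round scheme}

\begin{theorem}[upper bound of Theorem~\ref{thm:main}, restated]\label{thm:upper}
For $1\le k\le k^*$, $\ANNS$ has a $k$-round scheme with $O(m^{1/k}/h)$ probes, table size $n^{O(1)}$ and word size $O(d)$.
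\end{theorem}

For $k>k^*$ one uses the scheme for $k^*$.

\paragraph{Parameters.}
Let $A$ be a large constant. Let $S=16^{I}$ be the least power of $16$ exceeding $kh$. Let $t$ and $H$ be the least powers of two with $t\ge Am^{1/k}/h$ and $H\ge h$, and put $p=tH$. By \eqref{eq:basic},
\[
t\ge Ak\ge H,\qquad p\ge S,\qquad \log p\ge\lceil h\rceil.
\]
Let $R=64S^{26}2^{\lceil h\rceil}$. Then $R\le c^k$ for an absolute constant $c$. Let $k_0$ be the least integer with $t^{k_0}\ge R$, so that $1\le k_0\le k$. Put $k'=k-k_0$.

Choose $\phi\in\{0,\dots,\lceil h\rceil-1\}$ uniformly at random, and define the \emph{schedule}
\[
\Delta_r=2^\phi\cdot\frac{64\,t^{k_0}}{R}\cdot p^{k'-r},\qquad 0\le r\le k'.
\]
Each $\Delta_r$ is a power of two and at least $64$, and $S^{26}\Delta_{k'}\le t^{k_0}$. Since $H^{k_0}\le Ht^{k_0-1}\le HR$, we also have
\[
\Delta_0\ge\frac{p^k}{RH^{k_0}}\ge\frac{A^km}{2k\,c^{2k}}>\bar m.
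\]

\paragraph{Cell-probing algorithm.}
After round $r$, the algorithm holds a scale $u_r\ge\ell$ and a resolution $\sigma_r\ge\Delta_r$, which is a power of two. It starts with $u_0=\bar m$ and $\sigma_0=\Delta_0$. Its lag behind the schedule is measured by
\[
b_r=(\sigma_r/\Delta_r)^{1/24}\ge1.
\]
For $0\le r<k'$, round $r+1$ is as follows.
\begin{enumerate}
\item Let $\tau=\sigma_r/(32p)\ge2$. Put $\tau_i=16^i\tau$ for $0\le i\le I$, and $\tau_{I+1}=\tau_{I+2}=S^2\tau$.
\item Form a grid that starts at $u_r$ and descends through \emph{zones} $0,\dots,I+1$. The gaps in zone $i$ have length $\tau_i$. There are $\lceil256pb_r2^{-i}\rceil$ of them if $i<I$, and $\lceil256pb_r\rceil$ if $i\in\{I,I+1\}$.
\item Sweep this grid to obtain $u_{r+1}$. If the gap just below $u_{r+1}$ lies in zone $i$, set $\sigma_{r+1}=\max\{\Delta_{r+1},\tau_{i+1}\}$.
\end{enumerate}
The last $k_0$ rounds run the completion on $(u_{k'}-t^{k_0},u_{k'}]$.

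\paragraph{Analysis.}
Zone $i\le I$ has total length at least $8^{i+1}b_r\sigma_r$. Zone $I+1$ has total length more than $S^2\sigma_r$. Call $r$ a \emph{setback} if step~3 of round $r+1$ has $i\ge1$. From step~3,
\begin{equation}\label{eq:lag}
b_{r+1}^{24}\le\min\{256^i,S^2\}\,b_r^{24}\ \text{ always},\qquad b_{r+1}=\max\{1,2^{-1/24}b_r\}\ \text{ if }i=0.
\end{equation}
Write $D_r=u_r-\ell$ and $X_r=D_r/\sigma_r$.

\begin{claim}\label{cl:inv}
For every $r$:
\begin{enumerate}
\item[(a)] $0\le X_r<S^2$ and $b_r\le S$;
\item[(b)] if $X_r\ge8b_r$, then $X_r/b_r\le(M(D_r)/b_r)^4$;
\item[(c)] if $r$ is a setback, then $X_r\ge8b_r$ and $b_{r+1}\le\sqrt{b_rM(D_r)}$.
\end{enumerate}
\end{claim}

\begin{proof}
Parts (a) and (b) hold for $r=0$, since $X_0<1=b_0$. Assume that they hold for $r$. By (a), the grid has $O(pS)\le m^2$ points and ends below $\ell$, so Lemma~\ref{lem:sweep} applies. Let $i$ be as in step~3.

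If $i\ge1$, then zone $i-1$ lies within $[\ell,u_r]$, so $X_r\ge8^ib_r$. By (b), $256^i\le(X_r/b_r)^3\le(M(D_r)/b_r)^{12}$. With \eqref{eq:lag} this proves (c). Whether or not $r$ is a setback, it follows that $b_{r+1}\le S$.

Let $Y\le\max\{8,M(D_{r+1})\}\le S$ be the number of grid points in $[\ell,u_{r+1}]$. The $Y$ gaps just below $u_{r+1}$ have total length more than $D_{r+1}$. There are two cases.
\begin{itemize}
\item All these gaps lie in zones $i$ and $i+1$. Then each is at most $\sigma_{r+1}$, so $X_{r+1}<Y\le S$. If $X_{r+1}\ge8b_{r+1}$, then $Y>8$, so $X_{r+1}\le M(D_{r+1})$. This implies (b).
\item They reach zone $i+2$, and so include all of zone $i+1$. Zone $I$ has more than $S$ gaps, so they all lie in zones up to $I$. Each is then at most $S\tau\le S\sigma_{r+1}$, which gives $X_{r+1}<S^2$. Moreover $Y\ge256pb_r2^{-I}\ge256\,b_rS^{3/4}$, while $b_{r+1}\le S^{1/12}b_r$ by \eqref{eq:lag}. Hence $M(D_{r+1})/b_{r+1}\ge S^{1/2}$, and (b) follows from $X_{r+1}<S^2$.\qedhere
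\end{itemize}
\end{proof}

By (a), $D_{k'}<S^2\sigma_{k'}\le S^{26}\Delta_{k'}\le t^{k_0}$. So the completion returns a correct answer.

It remains to count probes. By \eqref{eq:lag} and (c),
\begin{equation}\label{eq:sumb}
\sum_rb_r=O\Big(k+\sum_{\text{setbacks }r}\sqrt{b_rM(D_r)}\Big).
\end{equation}
Consider a setback $r$, and let $a=\lfloor\log D_r\rfloor$ and $z=\log\Delta_r$. Parts (b) and (c) give $b_r\le X_r\le M_a^4/b_r^3$, and in particular $b_r\le M_a$. Since $D_r/\Delta_r=X_rb_r^{24}$, we obtain
\[
b_r^{25}\le D_r/\Delta_r\le M_a^{25}.
\]
Thus $z\ge a-25\log M_a$, and the term of $r$ in \eqref{eq:sumb} is at most $M_a^{1/2}2^{(a+1-z)/50}$.

Because $\log p\ge\lceil h\rceil$, a given integer $z$ equals $\log\Delta_r$ for at most one pair $(r,\phi)$. Each value of $\phi$ has probability at most $1/h$. The expected sum over setbacks is therefore at most
\[
\frac1h\sum_{a:\,M_a>0}\ \sum_{z\ge a-25\log M_a}M_a^{1/2}\,2^{(a+1-z)/50}=O\Big(\frac1h\sum_aM_a\Big)=O(S/h)=O(k),
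\]
where we used \eqref{eq:mass}.

Round $r+1$ makes $O(pb_r/S)$ probes, so the sweeps make $O(pk/S)=O(t)$ probes in expectation. The completion makes $k_0t$ probes. Here $k_0=O(1)$, because $\log R=O(h)$ and $\log t\ge g-\log g\ge h/2$. We abort the algorithm if it is about to exceed ten times this bound on the expectation. It then makes $O(t)=O(m^{1/k}/h)$ probes in the worst case and errs with probability at most $1/10+o(1)$. This proves Theorem~\ref{thm:upper}.

\subsection{An optimal scheme with equal widths}

\begin{theorem}[upper bound of Theorem~\ref{thm:fixed}, restated]\label{thm:upperfixed}
For $1\le k\le k^*$, $\ANNS$ has a $k$-round scheme with equal widths, $O(m^{1/k}/\log2h)$ probes in total, table size $n^{O(1)}$ and word size $O(d)$.
\end{theorem}

\paragraph{Parameters.}
Let $A$ be a large constant and $W=\lceil\log2h\rceil\le2h$. Let $S$ and $2^G$ be the least powers of two with $S\ge8kW$ and $2^G\ge Am^{1/k}$. Put $t=2^G/S$. By \eqref{eq:basic}, and since $g$ is large,
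\[
t\ge A/32,\qquad\log S=O(h),\qquad G\ge\max\{h,12W\}.
\]
Let $k_0$ be the least integer with $t^{k_0}\ge2S$. Then $k_0\le\min\{k,\log2S\}$. We shall use $O(t)$ probes in every round. This suffices, as $kt=O(m^{1/k}/W)$.

A \emph{state} is a pair of integers $(u,z)$ with $z\ge1$ and
\[
0\le u-\ell<2^z\max\{8,M(u-\ell)\}.
\]
Let $\xi(z)$ be the sum of $2^{a+1-z}$ over all $a\ge1$ with $2^{a-z}\le M_a$. By \eqref{eq:mass}, $\sum_z\xi(z)\le4S$. Every state satisfies
\begin{equation}\label{eq:state}
u-\ell<2^z\max\{8,\xi(z)\}\qquad\text{and}\qquad u-\ell<2^zS.
\end{equation}

To \emph{scan} an interval $(v-2^y,v]$, we sweep it with all gaps equal to $2^{z'}$, where $z'=\max\{1,y-G\}$. In the same round, two accurate probes test whether it contains $\ell$. A scan takes $O(t)$ probes. If the interval contains $\ell$, then by Lemma~\ref{lem:sweep} the output $u'$ gives a state $(u',z')$.

\paragraph{Cell-probing algorithm.}
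Start from the state $(\bar m,z_0)$, where $z_0\ge1$ is least with $2^{z_0}>\bar m$. Note that $z_0\le\Lambda+O(1)\le kG$. Split the values $z_0,z_0-1,\dots$ into consecutive groups of size $\lceil h\rceil G$, called \emph{epochs}. At most $2k/h$ epochs contain a positive value. The algorithm also keeps a \emph{stage number} $j$, which is set to $3$ whenever $z$ enters a new epoch.

While $2^zS>t^{k_0}$, it performs the following round.
\begin{enumerate}
\item Independently draw an integer $V\ge2$ with $\Pr[V=v]=\frac1{v(v-1)}$, and a uniform integer $U\in(2W,3W]$.
\item Scan these four intervals in parallel:
\[
(u-2^{z+j},u],\quad(u-V2^{z+j},\,u-(V-1)2^{z+j}],\quad(u-2^{z+j+U},u],\quad(u-2^zS,u].
\]
\item If $j\le G/2$, take the new state from the first interval in the list that contains $\ell$. If $j>G/2$, take it from the fourth, which contains $\ell$ by \eqref{eq:state}.
\item Call a use of the third interval a \emph{slip}. Suppose that $j\le G/2$ and the epoch has not changed. Increase $j$ by one if the fourth interval was used, or if this was slip number $\lceil h/(6W)\rceil$ of the current stage.
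\end{enumerate}
When the loop stops, the completion takes $k_0$ further rounds. The algorithm aborts if it has not finished after $k$ rounds, and it pads all $k$ rounds to a common width.

\paragraph{Analysis.}
If a round uses an interval of length $2^y$, its \emph{loss} is $y-z$. The loss is $j$, $j+U$ or $\log S$, and it is always less than $G$. The round lowers $z$ by $G$ minus the loss, unless $z$ becomes $1$, in which case the loop stops.

Fix an epoch. Let $\Xi$ be the sum of $\xi(z)$ over it, and let $\rho=1+\Xi/(hW)$.

\begin{claim}\label{cl:stage}
There is an absolute constant $A_1$ with the following property. Given the past, a stage of this epoch with $2^j\ge A_1\rho$ is followed by stage $j+1$ with probability at most $1/2$.
\end{claim}

\begin{proof}
We may assume $j\le G/2$. Let $\kappa(z)=\xi(z)/2^j$. These numbers sum to at most $hW/A_1$ over the epoch, and $u-\ell<2^{z+j}\max\{1,\kappa(z)\}$ by \eqref{eq:state}. If $hW\le A_1$, the first interval always contains $\ell$ and we are done. So, taking $A_1$ large, we may assume that $h$ is large.

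Since $\kappa(z)\le hW\le2^{2W}$, the third interval contains $\ell$ for every value of $U$. Hence the fourth is never used, and $U$ remains uniform when we condition on a slip. If the first interval misses $\ell$, then the second contains it for some value $V\le1+\kappa(z)$. A round at $z$ therefore avoids a slip with probability at least $(1+\kappa(z))^{-2}\ge\mathrm e^{-2\kappa(z)}$.

Between slips, $z$ stays in one residue class modulo $G-j$. Call a class \emph{bad} if the sum of $\kappa$ over its members in the epoch exceeds $\frac14\ln h$. There are at most $4hW/(A_1\ln h)\le h/100$ bad classes. From any other class, the algorithm makes no further slip in the epoch with probability at least $h^{-1/2}$.

A slip shifts the class by $U$, so it lands uniformly in a window of $W$ classes. The first $\lceil h/(6W)\rceil-1$ slips of the stage have disjoint windows, because their total shift is less than $h/2\le G-j$. At most $h/(50W)$ of these windows are more than half bad. So before stage $j+1$ can begin, there must be at least $h/(10W)$ slips whose windows are at most half bad. Given the past, each of them is the last slip of the epoch with probability at least $\frac12h^{-1/2}$. The probability in question is thus at most $(1-\frac12h^{-1/2})^{h/(10W)}\le1/2$.
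\end{proof}

Let $j^*$ be the largest stage number used in the epoch. By Claim~\ref{cl:stage}, $\E[(j^*)^2]=O(\log^22\rho)=O(\rho)$. The loss in the epoch has three parts.
\begin{itemize}
\item A round that uses one of the first three intervals has loss at most $3G/4$. So there are $O(h)$ such rounds. Apart from the terms $U$, they lose $O(hj^*)$.
\item In each stage with $j\le G/2$, the terms $U$ add up to $O(h)$. The fourth interval is used at most once, with loss $\log S=O(h)$.
\item A stage with $j>G/2$ has at most $\lceil h\rceil G$ rounds, each with loss less than $G$. Here $G<2j^*$.
\end{itemize}
The epoch therefore loses $O(h(j^*)^2)$, which is $O(h\rho)=O(h+\Xi/W)$ in expectation. Summing over the epochs, the expected total loss is $O(k+S/W)=O(k)$. So with probability at least $9/10$, the total loss is at most $A_2k$, where $A_2$ does not depend on $A$.

Suppose that this happens and the loop has not stopped after $k-k_0$ rounds. Then
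\[
z_0-(k-k_0)G+A_2k\ \ge\ z\ >\ k_0\log t-\log S\ =\ k_0G-(k_0+1)\log S.
\]
Since $(k_0+1)\log S=O(\log^22k)=O(k)$, this gives $kG\le\Lambda+O(k)$, with a constant independent of $A$. But $kG\ge\Lambda+k\log A$, which is a contradiction for large $A$. Hence the algorithm finishes within $k$ rounds and is correct with probability $9/10-o(1)$. This proves Theorem~\ref{thm:upperfixed}.

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}[lower bounds of Theorems~\ref{thm:main} and~\ref{thm:fixed}, restated]\label{thm:lower}
For all $c_1,c_2>0$ there is $c_3>0$ such that the following holds. Suppose that $\ANNS$ has a $k$-round scheme with $s\le n^{c_1}$, $w\le d^{c_2}$ and $T$ probes. Let $\bar k=\min\{k,k^*\}$.
\begin{enumerate}
\item If $n\ge d^{c_3\bar k}$, then $T=\Omega(F(\bar k))$.
\item Let $k\le k^*$ and $n\ge d^{c_3k\log2k}$. If the widths are fixed, then $T=\Omega(m^{1/k}/\log2k)$. If they are equal, then $T=\Omega(m^{1/k}/\log2h)$.
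\end{enumerate}
\end{theorem}

The proof has three steps. We embed longest prefix match in the cube. We then turn any scheme into a random walk that must cross a given set of marks. Finally we choose the marks. We may assume $1\le T\le m$ throughout.

\subsection{From longest prefix match to Hamming space}

In longest prefix match, the database consists of $n$ strings. The answer to a query string is a database string that has the longest common prefix with it. The following is an explicit form of the reduction in~\cite{CCGL,CR}.

\begin{lemma}\label{lem:embed}
There is an integer $\Lambda_0=\Lambda-O(1)$, with $\Lambda_0\le\Lambda$, such that the following holds for $L\le2^{\Lambda_0}$. A scheme for $\ANNS$ gives a scheme with the same parameters for longest prefix match on strings of length $L+1$ over an alphabet of size $n^2+n$.
\end{lemma}

\begin{proof}
Encode the alphabet by a binary code of length $e=O(\log n)$ and minimum distance at least $e/4$. Fix an integer $\Gamma>8\gamma$. Map a string to the cube by repeating the codeword of its $i$-th symbol $\Gamma^{L+1-i}$ times and padding with zeros. This needs at most $2e\Gamma^L$ coordinates, which is at most $d=2^m\log n$ when $L\le m/(2\log\Gamma)$.

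If two strings first differ at position $i$, their images are at distance between $\frac14e\Gamma^{L+1-i}$ and $2e\Gamma^{L+1-i}$. So every $\gamma$-approximate nearest neighbor is a longest prefix match.
\end{proof}

\subsection{The progress of a cell-probing algorithm}

Fix integers $0=z_0<z_1<\dots<z_K\le\Lambda_0$, with $K\ge1$. We call them \emph{marks}. The next lemma takes the place of round elimination.

\begin{lemma}[progress lemma]\label{lem:progress}
There are constants $c,c_0\ge1$, depending only on $c_1$ and $c_2$, such that the following holds. Let $n\ge d^{cK}$. Suppose that $\ANNS$ has a scheme with $s\le n^{c_1}$, $w\le d^{c_2}$, exactly $k$ nonempty rounds, and $T\le2m$ probes.

Then, for some fixing of the coins and some input distribution, there are a filtration $(\mathcal F_r)$, an adapted sequence of integers $0=J_0\le\dots\le J_k\le K+1$, and events $\mathcal G_r$, with these properties.
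\begin{enumerate}
\item The width $t_r$ and the event $\mathcal G_r$ are $\mathcal F_{r-1}$-measurable.
\item On $\mathcal G_r$, for all $j$ with $J_{r-1}\le j\le K$,
\[
\Pr[J_r>j\mid\mathcal F_{r-1}]\le c_0Kt_r\,2^{z_{J_{r-1}}-z_j}.
\]
\item With probability at least $1/2$, all the events $\mathcal G_r$ occur and $J_k=K+1$.
\end{enumerate}
\end{lemma}

We prove the lemma in the rest of this subsection.

\paragraph{The hard distribution.}
Let $L=2^{z_K}$ and $q=\lfloor n^{1/(K+1)}\rfloor$, and let $\Sigma$ be an alphabet of size $n^2$. By choosing $c$ large we make $q$ exceed any desired power of $d$. For $0\le i\le K$, split the positions $(0,L]$ into $2^{z_i}$ equal intervals, the \emph{level-$i$ intervals}.

Take a complete $q$-ary tree of depth $K+1$. Each node at depth $i\le K$ carries a level-$i$ interval $(a,b]$ and a string in $\Sigma^a$. The root carries $(0,L]$ and the empty string. The children of a node are labeled independently, as follows.
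\begin{itemize}
\item If $i<K$, a child picks a uniform level-$(i+1)$ interval $(a',b']\subseteq(a,b]$. It extends its parent's string to length $a'$ with uniform symbols.
\item If $i=K$, then $b=a+1$. A child, which is a leaf, appends one uniform symbol to its parent's string. It then picks a uniform \emph{label} in $\Sigma$ and appends copies of it up to length $L+1$.
\end{itemize}
The database consists of the strings of the leaves. We pad it to size $n$ with strings made of symbols outside $\Sigma$.

To draw the query, choose a uniform leaf, called the \emph{planted} leaf. Let $I_0\supset\dots\supset I_K=\{\ell\}$ be the intervals of its ancestors, and let $\Theta$ be its label. Note that $\ell$ determines every $I_i$. The query $X\in\Sigma^{L+1}$ copies the first $\ell$ symbols of the planted leaf and continues with fresh uniform symbols.

Consider any other leaf, and let $(a,b]$ be the interval of its last common ancestor with the planted leaf. Its symbol at position $a+1\le\ell$ is uniform and independent of $X$. So, with probability at least $1-1/n$, the planted leaf is the only correct answer. By Lemma~\ref{lem:embed} and averaging, we can fix the coins so that the last symbol of the output equals $\Theta$ with probability at least $2/3-1/n$. We write $P$ for this experiment. We may assume that the algorithm makes at most $T$ probes whatever it reads.

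\paragraph{Light and heavy intervals.}
Let $\Pi_r$ be the transcript of addresses and contents in the first $r$ rounds. The inputs that produce a transcript $\pi$ form a rectangle $\mathcal A_\pi\times\mathcal B_\pi$. Here $\mathcal A_\pi\subseteq\Sigma^{L+1}$ is the set of queries that ask the addresses in $\pi$ when given the contents in $\pi$. The set $\mathcal B_\pi$ consists of the databases whose tables have those contents. Observe that $\mathcal A_{\Pi_r}\subseteq\mathcal A_{\Pi_{r-1}}$, and that $\mathcal A_{\Pi_r}$ is determined by $(X,\Pi_{r-1})$.

For a string $\sigma$, let $\mu_\pi(\sigma)$ be the fraction of the queries with prefix $\sigma$ that lie in $\mathcal A_\pi$. Define
\[
\load_r(a,b]=\log\frac{\mu_{\Pi_r}(X_{\le b})}{\mu_{\Pi_r}(X_{\le a})}.
\]
This is additive over adjacent intervals. It measures how much the addresses have revealed about the symbols of $X$ in $(a,b]$. An interval is \emph{light at time $r$} if its load is at most $\frac14\log q$, and \emph{heavy} otherwise. Every interval is light at time $0$.

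Let $Q_i$ be the following experiment. Draw the tree and the query as in $P$, and let $I_i=(a,b]$. Replace $X_{>a}$, $\ell\in I_i$ and $\Theta$ by fresh independent uniform values, leaving the database unchanged. Then run the algorithm. The next claim says that $P$ looks like $Q_i$ when $I_i$ is light.

\begin{claim}\label{cl:hide}
Let $\delta=q^{-1/4}\sqrt{2Tw}$. For all $r$ and $i$, restrict the laws of $(X,\ell,\Theta,\Pi_r)$ under $P$ and under $Q_i$ to the event that $I_i$ is light at time $r$. The two restricted measures are at $L^1$-distance at most $\delta$.
\end{claim}

\begin{proof}
Condition on the depth-$i$ ancestor $\nu$ of the planted leaf, on its interval $I=(a,b]$, and on its string $\sigma=X_{\le a}$. These have the same law in both experiments. The labeled subtrees $Y_1,\dots,Y_q$ rooted at the children of $\nu$ are now independent and identically distributed.

Under $P$, the triple $\zeta=(X_I,\ell,\Theta)$ is obtained by applying a fixed randomized map to a uniformly chosen $Y_j$. It is uniform on $\Sigma^I\times I\times\Sigma$. The suffix $X_{>b}$ is uniform and independent of $\zeta$ and the tree.

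Let $\beta_\pi$ be the probability that the database lies in $\mathcal B_\pi$, and let $\beta_\pi(\zeta)$ be this probability given $\zeta$. Conditioning on $\mathcal B_\pi$ moves $(Y_1,\dots,Y_q)$ to relative entropy at most $\ln(1/\beta_\pi)$ from its original product law. By superadditivity, convexity and data processing, it moves $\zeta$ to relative entropy at most $\frac1q\ln(1/\beta_\pi)$ from uniform. Pinsker's inequality gives
\[
\E_\zeta|\beta_\pi(\zeta)-\beta_\pi|\le\beta_\pi\sqrt{2\ln(1/\beta_\pi)/q}.
\]

In both experiments $(X_{>a},\ell,\Theta)$ is uniform. Given its value, the transcript $\pi$ has probability $\one[X\in\mathcal A_\pi]\beta_\pi(\zeta)$ under $P$, and $\one[X\in\mathcal A_\pi]\beta_\pi$ under $Q_i$. Averaging the indicator over $X_{>b}$ gives $\mu_\pi(X_{\le b})$. When $I$ is light, this is at most $q^{1/4}\mu_\pi(\sigma)$. So the distance is at most
\[
q^{1/4}\sum_\pi\mu_\pi(\sigma)\beta_\pi\sqrt{2\ln(1/\beta_\pi)/q}.
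\]
The numbers $\mu_\pi(\sigma)\beta_\pi$ are the probabilities of the transcripts under $Q_i$, so they sum to $1$. Each query is consistent with at most $2^{Tw}$ transcripts, so $\sum_\pi\mu_\pi(\sigma)\le2^{Tw}$. Jensen's inequality gives $\sum_\pi\mu_\pi(\sigma)\beta_\pi\ln(1/\beta_\pi)\le Tw$. Concavity of the square root finishes the proof.
\end{proof}

Next we show that one round makes few subintervals of a light interval heavy. For $r\ge1$ and $I_i=(a,b]$, call the pair $(r,i)$ \emph{regular} if
\begin{align}
\load_r(a',b']&\ge-\tfrac18\log q\quad\text{for all }a\le a'\le b'\le b,\label{eq:R1}\\
\mu_{\Pi_r}(X_{\le a})&\ge q^{-1}(2s)^{-t_r}\mu_{\Pi_{r-1}}(X_{\le a}).\label{eq:R2}
\end{align}
Regularity is determined by $(X,\Pi_{r-1},I_i)$.

\begin{claim}\label{cl:few}
Under $P$, the probability that $I_i$ is light at time $r-1$ and $(r,i)$ is not regular is at most $\delta+(L+1)^2q^{-1/8}+1/q$. If $I_i$ is light at time $r-1$ and $(r,i)$ is regular, then any family of disjoint subintervals of $I_i$ that are heavy at time $r$ has size $O(Kt_r)$.
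\end{claim}

\begin{proof}
Work first under $Q_i$, and condition on the tree, $I_i$ and $X_{\le a}$. Given $\Pi_r$, the query is then uniform among the members of $\mathcal A_{\Pi_r}$ with this prefix. Given also $X_{\le a'}$, an extension $y$ of it to length $b'$ has probability $|\Sigma|^{a'-b'}\mu_{\Pi_r}(y)/\mu_{\Pi_r}(X_{\le a'})$. Hence $\E[2^{-\load_r(a',b']}]\le1$. By Markov's inequality and a union bound, \eqref{eq:R1} fails with probability at most $(L+1)^2q^{-1/8}$.

The ratio $\mu_{\Pi_r}(X_{\le a})/\mu_{\Pi_{r-1}}(X_{\le a})$ is the probability, given $\Pi_{r-1}$, of the address list asked in round $r$. There are $s^t$ lists of length $t$. So \eqref{eq:R2} fails with probability at most $\sum_{t\ge1}2^{-t}/q=1/q$. Claim~\ref{cl:hide}, applied at time $r-1$, transfers these bounds to $P$.

Now suppose that $I_i$ is light at time $r-1$ and $(r,i)$ is regular. By \eqref{eq:R2} and $\mathcal A_{\Pi_r}\subseteq\mathcal A_{\Pi_{r-1}}$,
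\[
\load_r(I_i)\le\tfrac54\log q+t_r\log2s.
\]
If $I_i$ contains $N$ disjoint heavy intervals, the rest of it consists of at most $N+1$ intervals. By \eqref{eq:R1}, $\load_r(I_i)\ge(\frac N4-\frac{N+1}8)\log q$. Thus $N\le11+8t_r\log(2s)/\log q=O(Kt_r)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:progress}]
Let $J_0=0$. Let $J_r$ be the least $i\in[J_{r-1},K]$ such that $I_i$ is light at time $r$, or $K+1$ if there is none. Put $I_{K+1}=I_K$, and let $\mathcal F_r$ be generated by $(X,\Pi_r,J_r,I_{J_r})$. This is a filtration, since an interval determines all the intervals above it. For $i\le K$, the event $J_r=i$ is determined by $(X,\Pi_r,I_i)$, and it implies that $I_i$ is light at time $r$.

On $\{J_{r-1}=i\}$ with $i\le K$, let $\epsilon_r$ be the total variation distance between the law of $\ell$ given $\mathcal F_{r-1}$ and the uniform law on $I_i$. Under $Q_i$, the position $\ell$ is exactly uniform given $(X,\Pi_{r-1},I_i)$. So Claim~\ref{cl:hide} and the triangle inequality give $\E[\epsilon_r\one[J_{r-1}=i]]\le\delta$.

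Let $\mathcal G_r$ be the event that either $J_{r-1}=K+1$, or $(r,J_{r-1})$ is regular and $\epsilon_r\le1/L$. Property~1 is clear.

For property~2, suppose that $\mathcal G_r$ holds and $J_{r-1}=i\le j\le K$. If $J_r>j$, then $I_j$ is heavy at time $r$. Which intervals are heavy at time $r$ is determined by $\mathcal F_{r-1}$. By Claim~\ref{cl:few}, only $O(Kt_r)$ of the $2^{z_j-z_i}$ level-$j$ intervals inside $I_i$ are heavy. Hence
\[
\Pr[J_r>j\mid\mathcal F_{r-1}]\le O(Kt_r)\,2^{z_i-z_j}+1/L,
\]
and $1/L\le2^{z_i-z_j}$.

For property~3, the probability that some $\mathcal G_r$ fails is at most
\[
k(K+1)\left(L\delta+\delta+(L+1)^2q^{-1/8}+1/q\right).
\]
The output is a function of $(X,\Pi_k)$, and under $Q_i$ this pair is independent of $\Theta$. By Claim~\ref{cl:hide}, the probability that $J_k\le K$ and the output ends in $\Theta$ is at most $(K+1)(\delta+n^{-2})$. Both bounds are $o(1)$ when $c$ is large, because $k,K,L,T\le d$ and $w\le d^{c_2}$. The output ends in $\Theta$ with probability at least $2/3-1/n$, so property~3 follows.
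\end{proof}

\subsection{Proof of the lower bounds}

\paragraph{Proof of Theorem~\ref{thm:lower}, part 1.}
First let $k\le k^*$. Add one probe to each round, so that all rounds are nonempty and there are at most $T+k$ probes. We use equally spaced marks, slightly more numerous than the rounds:
\[
K=k+\lfloor k/g\rfloor,\qquad g'=\lfloor\Lambda_0/K\rfloor,\qquad z_i=ig'.
\]
Then $K\le2k$. Also $g'\ge g-O(1)\ge1$, since $\Lambda/K\ge g/(1+1/g)\ge g-1$.

Let $E_r=\max\{0,J_r-J_{r-1}-1\}$ on $\mathcal G_r$, and $E_r=0$ otherwise. By property~2 of Lemma~\ref{lem:progress}, $\Pr[E_r\ge e\mid\mathcal F_{r-1}]\le c_0Kt_r2^{-eg'}$ for $e\ge1$. So
\[
\E\Big[\sum_rE_r\Big]\le2c_0K(T+k)2^{-g'}.
\]
By property~3, with probability at least $1/2$ we have $\sum_rE_r\ge K+1-k\ge k/h$. Therefore
\begin{equation}\label{eq:Tk}
T+k=\Omega(2^g/h)=\Omega(F(k)).
\end{equation}

Now let $k$ be arbitrary, and put $k_1=\min\{k,T\}$. If $k_1>k^*$, then $T>k^*=\Omega(F(k^*))$ and we are done. Otherwise $k_1\le\bar k$. Skipping empty rounds turns the scheme into a $k_1$-round scheme, so \eqref{eq:Tk} gives $2T\ge T+k_1=\Omega(F(k_1))$. As $F$ is decreasing, $T=\Omega(F(\bar k))$.\qed

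\paragraph{Proof of Theorem~\ref{thm:lower}, part 2.}
When the widths are fixed, we can predict where the walk should be after each round, and place a short run of consecutive marks there. Let $H=k$ for the statement about fixed widths, and $H=h$ for the statement about equal widths. Put
\[
k'=k+\lceil k/H\rceil-1,\qquad W=\lceil4\log(100H)\rceil,\qquad\bar K=(k'+1)(W+1)=O(kW).
\]
Then $k'\le k+k/g$. We have $k'>k$ only for equal widths, and in that case we let $t_r$ be the common width for $r>k$ as well. Define
\[
a_r=\lceil\log(c_0\bar Kt_r)\rceil,\qquad p_r=\sum_{i=1}^r(a_i+6).
\]
We claim that
\begin{equation}\label{eq:long}
p_{k'}+W>\Lambda_0.
\end{equation}
This implies the theorem. Indeed, concavity gives $p_{k'}\le k'(\log(\bar KT/k)+O(1))$, and $W=O(k)$. So \eqref{eq:long} gives $\log(\bar KT/k)\ge\Lambda/k'-O(1)\ge g-O(1)$. That is, $T=\Omega(m^{1/k}/\log2H)$.

Suppose that \eqref{eq:long} fails. Apply Lemma~\ref{lem:progress} with the set of marks $\{p_r+y:0\le r\le k',\ 0\le y\le W\}$, so that $K\le\bar K$. Set $z_{K+1}=\infty$.

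On $\mathcal G_r\cap\{J_{r-1}\le K\}$, let $E_r$ be the least integer $e\ge0$ such that $[z_{J_{r-1}}+a_r+e,\ z_{J_r})$ contains no mark. Elsewhere let $E_r=0$. By property~2, $\Pr[E_r>e\mid\mathcal F_{r-1}]\le2^{-e}$ for all $e\ge0$. Hence $\E[2^{E_r/2}\mid\mathcal F_{r-1}]\le1+\sqrt2<4$. Define
\[
Y_0=0,\qquad Y_r=\max\{0,Y_{r-1}+E_r-6\},\qquad R_r=\sum_{i\le r}Y_i\,\one[Y_i>W].
\]
Then $\E[2^{Y_r/2}]\le1+\frac12\E[2^{Y_{r-1}/2}]$, so $\E[2^{Y_r/2}]\le2$ for all $r$. Since $y\le3\cdot2^{y/4}$ for all $y\ge0$, we get
\[
\E[R_k]\le6k\,2^{-W/4}\le0.06\,k/H.
\]
By Markov's inequality and property~3, there is an outcome in which all $\mathcal G_r$ occur, $J_k=K+1$, and $R_k<k/H$. The last condition means that $k+R_k\le k'$.

For this outcome we show by induction that
\begin{equation}\label{eq:trap}
z_{J_r}\le p_{r+R_r}+Y_r\,\one[Y_r\le W].
\end{equation}
This is clear for $r=0$. For the step, note that $a_{r+R_{r-1}}=a_r$, because either $R_k=0$ or the widths are equal. The induction hypothesis therefore gives
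\[
z_{J_{r-1}}+a_r+E_r\le p_{r+R_{r-1}}+Y_r.
\]
By the definition of $E_r$, any mark that is at least the left side is also at least $z_{J_r}$. If $Y_r\le W$, the right side is such a mark. If $Y_r>W$, then $p_{r+R_{r-1}+Y_r}=p_{r+R_r}$ is such a mark. This proves \eqref{eq:trap}. For $r=k$ it shows that $z_{J_k}$ is finite, which contradicts $J_k=K+1$.\qed

\medskip
Theorems~\ref{thm:upper}, \ref{thm:upperfixed} and~\ref{thm:lower} together prove Theorems~\ref{thm:main} and~\ref{thm:fixed}.

\begin{remark}
The hypothesis $n\ge d^{c_3\bar k}$ in part~1 cannot be dropped. With word size $d^2$, let each accurate cell of Section~\ref{sec:upper} store $d$ independent uniform samples from $C_v$. Start at $v=\bar m$. After a probe, compute the least $v'$ such that $C_{v'}$ contains one of the samples, and continue at $v'-1$. Each probe divides the expected size of the current set by at least $d+1$. So $\lceil\log n/\log d\rceil+1$ sequential probes find a point of $C_\ell$ with probability $1-o(1)$. Thus $k$ probes suffice whenever $n\le d^{k-1}$.
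\end{remark}

\end{document}
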